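\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\RR{\mathbb R}
\newcommand\fg{\mathfrak g}
\newcommand\fh{\mathfrak h}
\newcommand\fl{\mathfrak l}
\newcommand\fa{\mathfrak a}
\newcommand\fd{\mathfrak d}
\newcommand\ff{\mathfrak f}
\newcommand\ep{\varepsilon}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theo}{Theorem}
\newtheorem{pr}{Proposition}
\newtheorem{lm}{Lemma}
\newtheorem{co}{Corollary}
\newtheorem{de}{Definition}
\begin{document}
\title{Nilpotent metric Lie algebras of dimension 11 and 12}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Real nilpotent Lie algebras with a non-degenerate invariant inner product were classified by Kath up to dimension 10. We extend the classification to dimensions 11 and 12. Continuous families first appear in dimension 11. We deduce that the reduced Koszul map of every real nilpotent Lie algebra of dimension at most 11 vanishes. Thus Cornulier's 12-dimensional example with non-zero reduced Koszul map has the least possible dimension. We also find all such examples in dimension 12.
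\end{abstract}
\tableofcontents

\section{Introduction}

A metric Lie algebra is a finite-dimensional real Lie algebra together with an invariant non-degenerate symmetric bilinear form. To every such algebra $\fg$ without simple ideals, Kath and Olbrich \cite{KO} attach a Lie algebra $\fl$, an orthogonal $\fl$-module $\fa$ and a quadratic cohomology class. This turns the classification of metric Lie algebras into a collection of orbit problems, one for each pair $(\fl,\fa)$. If $\fg$ is nilpotent, then $\fl$ is nilpotent and acts trivially on $\fa$. One always has $\dim\fg=2\dim\fl+\dim\fa$.

Nilpotent metric Lie algebras were classified up to dimension 7 by Favre and Santharoubane \cite{FS}. Kath \cite{K} solved the orbit problems up to dimension 10 and obtained a finite list. To our knowledge this is still the largest dimension that has been treated completely, compare the introduction of \cite{BR}. There are further results on special classes, such as two-step nilpotent algebras \cite{BRo} and algebras with few generators and small nilindex \cite{BCL}. Non-solvable metric Lie algebras are known up to dimension 13 \cite{BE}.

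Examples show that new phenomena occur just beyond Kath's list. Conti, del Barco and Rossi \cite{CBR2} found an 11-dimensional nilpotent metric Lie algebra without a nice basis. Cornulier \cite{C} constructed a 12-dimensional nilpotent Lie algebra with non-zero reduced Koszul map. This means that it has an invariant symmetric form $\Phi$ whose 3-form $\Phi([\cdot,\cdot],\cdot)$ is not exact. He excluded such examples up to dimension 9. The closely related property of being $T^*$-solitary was established in \cite{CBR1} for nilpotent Lie algebras of dimension at most 10. The same paper gives a characteristically nilpotent counterexample of dimension 12 and leaves dimension 11 open.

In the first part of this paper we classify all indecomposable nilpotent metric Lie algebras of dimension 11 and 12, see Theorem~\ref{T1} at the end of Section~\ref{S4}. The largest families depend on two parameters in dimension 11 and on three in dimension 12. As in \cite{K}, we first determine the possible Lie algebras $\fl$ and then treat them one by one. Dimension 13 and higher is not considered.

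In the second part we read off from the list which of these algebras have an exact 3-form, see Theorem~\ref{T2}. It follows that 12 is the least possible dimension for the examples of \cite{C} and \cite{CBR1}.

\section{Admissible cohomology classes}\label{S2}

Let $\fl$ be a nilpotent Lie algebra with lower central series $\fl^1=\fl$, $\fl^{k+1}=[\fl,\fl^k]$. We write $\Lambda^p$ for the space of $p$-forms on $\fl$, and $Z^p$, $B^p$, $H^p$ for the closed forms, the exact forms and the cohomology. Let $\fa$ be a pseudo-Euclidean space. A quadratic cocycle is a pair $(\alpha,\gamma)\in(Z^2\otimes\fa)\oplus\Lambda^3$ with $d\gamma=\frac12\la\alpha\wedge\alpha\ra$. Its cohomology class consists of the pairs
\begin{equation}\label{eq}
\big(\alpha+d\tau,\ \gamma+d\sigma+\la(\alpha+\tfrac12d\tau)\wedge\tau\ra\big),\qquad \tau\in\Lambda^1\otimes\fa,\ \sigma\in\Lambda^2 .
\end{equation}
A cocycle defines a nilpotent metric Lie algebra $\fd_{\alpha,\gamma}(\fl,\fa)=\fl^*\oplus\fa\oplus\fl$. The inner product is given by that of $\fa$ and the pairing of $\fl^*$ with $\fl$. The subspace $\fl^*\oplus\fa$ is abelian, and
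$$[L,L']=\gamma(L,L',\cdot)+\alpha(L,L')+[L,L']_\fl,\quad [A,L]=\la A,\alpha(L,\cdot)\ra,\quad [L,Z]=\mathrm{ad}^*(L)Z$$
for $L,L'\in\fl$, $A\in\fa$, $Z\in\fl^*$. We put $V=\{\la A,\alpha\ra\mid A\in\fa\}\subset Z^2$.

\begin{de}[\cite{KO}, \cite{K}]
The class of $(\alpha,\gamma)$ is admissible if the following holds for all $k\ge0$.
\begin{itemize}
\item[(A)] There is no central $L\in\fl^{k+1}$, $L\ne0$, such that $\iota_L\alpha=0$ and $\iota_L\gamma$ agrees on $\fl\times\fl^{k+1}$ with an element of $V+B^2$.
\item[(B)] The image $\fa_k$ under $\alpha$ of the kernel of $[\cdot,\cdot]:\fl\otimes\fl^{k+1}\to\fl$ is non-degenerate.
\end{itemize}
\end{de}

We use the following theorem of Kath and Olbrich \cite{KO}, see also \cite[Section 4]{K}. \emph{Every nilpotent metric Lie algebra is isomorphic to $\fd_{\alpha,\gamma}(\fl,\fa)$ for an admissible class. It determines $\fl$, $\fa$ and the orbit of the class under $G=\Aut(\fl)\times O(\fa)$ uniquely. The data of an orthogonal sum are the direct sums of the data of the summands.}

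We describe $\fl$ by the list $(de^1,\dots,de^n)$ for a basis $e^i$ of $\fl^*$, and write $X_i$ for the dual basis. We abbreviate $e^i\wedge e^j$ to $e^{ij}$, and to $ij$ inside such a list. Thus $\fh=(0,0,12)$ is the Heisenberg algebra. The notation $\alpha=(\alpha_1,\dots,\alpha_n)$ means $\alpha=\sum\alpha_iA_i$ for an orthogonal basis of $\fa$ with $\la A_i,A_i\ra=\ep_i=\pm1$. In $(\alpha_1,\alpha_2)_W$ the basis is a Witt basis, that is, $A_1,A_2$ are isotropic and $\la A_1,A_2\ra=1$.

\begin{lm}\label{L1}
Let $2\dim\fl+\dim\fa\in\{11,12\}$. An admissible class gives an indecomposable metric Lie algebra if and only if
\begin{itemize}
\item[(I)] the map $\fa\to H^2$, $A\mapsto[\la A,\alpha\ra]$, is injective
\end{itemize}
and $(\fl,\alpha,\gamma)$ is not equivalent to one of
\begin{equation}\label{dec}
(\RR^5,\ e^{12},\ e^{345}),\qquad(\fh\oplus\RR^2,\ (e^{13},e^{45}),\ 0),\qquad(\RR^6,\ 0,\ e^{123}+e^{456}).
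\end{equation}
Moreover, (I) implies (B) for $k=0$.
\end{lm}
\begin{proof}
The kernel of the map in (I) is $\fa_0^\perp$. If it is non-zero, it splits off as an abelian summand by (B). If it is zero, then $\fa_0=\fa$ and there is no abelian summand. By \cite{K}, a non-abelian indecomposable summand has dimension at least 5. In dimensions 5, 6 and 7 its data are $(\RR^2,e^{12},0)$, $(\RR^3,0,e^{123})$ and $(\fh,e^{13},0)$. The partitions $5+6$, $5+7$ and $6+6$ give (\ref{dec}).
\end{proof}

From now on we assume (I). Let us explain how the orbits are computed. Up to $O(\fa)$, the class of $\alpha=\sum\alpha_iA_i$ is the same as the tensor $T=\sum\la A_i,A_j\ra[\alpha_i][\alpha_j]\in S^2H^2$. By (\ref{eq}), the quadratic classes lying over $[\alpha]$ form the affine space
$$F_\alpha=\{\gamma\mid d\gamma=\tfrac12\la\alpha\wedge\alpha\ra\}\,/\,(B^3+V\wedge Z^1).$$
We write $\equiv$ for congruence modulo $B^3+V\wedge Z^1$. We first normalise $T$ and then determine the orbits of its stabiliser on $F_\alpha$. Inner automorphisms act trivially on quadratic cohomology \cite[Section 2]{KO} and will be ignored.

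Let $D_{ij}$ be the derivation of the exterior algebra that maps $e^i$ to $e^j$ and the other basis forms to zero. In each case $\Aut(\fl)=R\ltimes N$ with $R$ reductive and $N$ unipotent. We describe $R$ by its action on the closed basis forms; on the other basis forms it acts as on their differentials. The \emph{weight} of a monomial is the factor by which a diagonal element of $R$ multiplies it. We describe $N$ by generators modulo inner derivations, found by solving $Dd=dD$. Whenever a normalisation reduces a factor $\GL_2$ of $R$ to triangular matrices, their unipotent part is counted as part of $N$.

We use $N$ to make certain coefficients vanish. This singles out one point of each $N$-orbit by conditions that the remaining part of $R$ preserves. Hence the stabiliser of a normal form $T$ is again a semidirect product $R_\alpha\ltimes N_\alpha$. If $D\alpha=d\tau$, then $\exp(tD)$ fixes $[\alpha]$. By (\ref{eq}) it moves $\gamma\in F_\alpha$ with velocity
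\begin{equation}\label{xi}
\xi(D)=D\gamma-\la\alpha\wedge\tau\ra .
\end{equation}
For $\dim\fa\le2$ the group $O(\fa)$ has no non-trivial unipotent elements, so $N_\alpha$ is generated by such $D$. We say that $D$ \emph{removes} a coefficient if it changes it at a constant non-zero rate. Since $N_\alpha$ is connected, a coefficient that no $\xi(D)$ changes is constant on its orbits.

As an illustration, take $\fl=\fh\oplus\RR$ and $\alpha=(e^{13},e^{24})$. Then $D_{41}\alpha=d(-e^3A_2)$ and $\xi(D_{41})\equiv-\ep_2e^{234}$. So the entries $(\alpha_6,0)$ and $(\alpha_6,\gamma_0)$ in case 4 of the list in \cite{K} are isomorphic. This does not affect us, since we only use that the list is complete.

\section{The Lie algebras $\fl$ that occur}\label{S3}

Besides $\fh\oplus\RR^k=(0,0,12,0,\dots,0)$ we need
$$\begin{array}{lll}
\fg_{4,1}=(0,0,12,13),&\fg_{5,2}=(0,0,0,12,13),&\ff=(0,0,0,13,23,12),\\
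L_{5,6}=(0,0,12,13,14+23),&L_{5,7}=(0,0,12,13,14),&L_{5,9}=(0,0,12,13,23).
\end{array}$$
If the last non-zero term $\fl^m$ is a line $\RR L$, then $\iota_L\gamma$ vanishes on $\fl\times\fl^m$. Hence (A) gives
\begin{equation}\label{line}
\fl^m=\RR L\quad\Longrightarrow\quad\iota_L\alpha\neq0 .
\end{equation}

\begin{pr}\label{P1}
The data of an indecomposable nilpotent metric Lie algebra of dimension 11 or 12 satisfy one of the following.
\begin{enumerate}
\item $\dim\fa\in\{3,4\}$ and $\fl$ is $\RR^4$ or $\fh\oplus\RR$.
\item $\dim\fa\in\{1,2\}$ and $\fl$ is $\RR^5$, $\fh\oplus\RR^2$, $\fg_{5,2}$, $\fg_{4,1}\oplus\RR$, $L_{5,6}$, $L_{5,7}$ or $L_{5,9}$.
\item $\fa=0$ and $\fl$ is $\RR^6$, $\fg_{5,2}\oplus\RR$ or $\ff$.
\end{enumerate}
\end{pr}
\begin{proof}
By (I) we have $\dim\fa\le\dim H^2$. This excludes $\dim\fl\le3$. It also excludes $\fg_{4,1}$, whose $H^2$ is spanned by $e^{14}$ and $e^{23}$. There are nine nilpotent Lie algebras of dimension 5, see \cite{dG}. The two not listed are $(0,0,0,0,12+34)$ and $(0,0,0,12,14+23)$. On the first, no closed 2-form involves $e^5$, which contradicts (\ref{line}). The second has no admissible class by \cite[Proposition 2]{K}.

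Let $\dim\fl=6$, so that $\fa=0$, and suppose that $\fl$ is not abelian. Then $\dim\fl^m\ge2$ by (\ref{line}). Put $\bar\fl=\fl/\fl^m$. The differentials of the basis forms dual to $\fl^m$ are closed forms on $\bar\fl$. They are independent in $H^2(\bar\fl)$, and so are their restrictions to $\bar\fl\times\bar\fl^{m-1}$. If $\dim\fl^m\ge3$, this forces $\bar\fl=\RR^3$ and $\fl=\ff$.

Now let $\fl^m=\Span(X_5,X_6)$. Then $\bar\fl\neq\fg_{4,1}$, because there the restrictions are multiples of $e^{14}$. Write $\gamma=\theta\wedge e^{56}+\beta_5\wedge e^5+\beta_6\wedge e^6+\bar\gamma$ with forms $\theta,\beta_i,\bar\gamma$ on $\bar\fl$. Condition (A) gives $\theta\ne0$. The equation $d\gamma=0$ shows that $\theta$ is closed and that $\theta\wedge de^5$ and $\theta\wedge de^6$ are exact on $\bar\fl$. If $\bar\fl=\RR^4$, then $\theta$ divides $de^5$ and $de^6$, so $\fl=\fg_{5,2}\oplus\RR$. If $\bar\fl=\fh\oplus\RR$, we may assume that $de^5=e^{13}$ and $de^6=e^{23}$ modulo terms without $e^3$. Since $B^3(\bar\fl)=\RR e^{124}$, we get $\theta\wedge e^1=\theta\wedge e^2=0$, a contradiction.
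\end{proof}

\section{Nilpotent metric Lie algebras of dimension 11 and 12}\label{S4}

In this section ``orbit'' means $G$-orbit of admissible indecomposable classes, with $\dim\fa$ as in Proposition~\ref{P1}. Unless a restriction is stated, the parameters range over
$$\ep_i\in\{\pm1\},\qquad\delta\in\{0,1\},\qquad\eta,\eta'\in\{0,\pm1\},\qquad b\in\RR .$$
Commas in the column for $\gamma$ separate alternatives. The letter $\nu$ is reserved for the parameters that matter in Section~\ref{S5}.

\subsubsection*{The abelian algebras $\RR^4$ and $\RR^5$}

On $Y=\Lambda^2(\RR^4)^*$ the equation $\omega\wedge\omega'=Q(\omega,\omega')e^{1234}$ defines a form $Q$ of signature $(3,3)$.

\begin{lm}\label{L2}
Let $\varphi,\varphi':X\to Y$ be injective linear maps with $\varphi'^*Q=c\,\varphi^*Q$, $c\ne0$. If $\varphi(X)^\perp$ is not totally isotropic, then $\varphi'=\pm S\varphi$ for some $S\in\GL_4(\RR)$.
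\end{lm}
\begin{proof}
Applying a matrix of determinant $c$, we may assume $c=1$. Witt's theorem gives $\varphi'=g\varphi$ with $g\in O(Y)$. Using the reflection in a non-isotropic vector of $\varphi(X)^\perp$ we can achieve $\det g=1$. Finally $SO(Y)=\pm SO_0(Y)$, and $SO_0(Y)$ is the image of $SL_4(\RR)$.
\end{proof}

\begin{pr}\label{P2}
Let $\fl=\RR^4$. Define a self-adjoint operator $P$ on $\fa$ by $\la PA,A'\ra=Q(\la A,\alpha\ra,\la A',\alpha\ra)$. The orbits are the following.
\begin{itemize}
\item[(a)] $\alpha=(e^{12},e^{13},e^{14})$ with $\ep_1\le\ep_2\le\ep_3$, and $\gamma=\delta e^{234}$.
\item[(b)] $\gamma=0$, with one orbit for each traceless self-adjoint $P$ up to $O(\fa)$ and non-zero factors. Here $P\ne0$ if $\dim\fa=3$, and $\la P\cdot,\cdot\ra$ is indefinite of rank at least 3 if $\dim\fa=4$.
\item[(c)] $\gamma=0$ and $\alpha=e^{12}A_1+e^{13}A_2+e^{14}A_3+e^{23}A_4$ for a basis of $\fa$ with $A_3\perp A_4$. There is one orbit for each pair of signs in $\{-,0,+\}$ that $\la A_3,A_3\ra$, $\la A_4,A_4\ra$ can have.
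\end{itemize}
\end{pr}

The operators in (b) are listed by the classical normal form \cite{GLR}. The pair $(\fa,P)$ is an orthogonal sum, unique up to order, of real Jordan blocks carrying a sign and of blocks for pairs of non-real eigenvalues. Multiplication by $c$ multiplies the eigenvalues by $c$. For $c<0$ it also reverses the signs of the real blocks of even size.

\begin{proof}
The cocycle condition says that $P$ is traceless. If $P=0$, then $V$ is a maximal isotropic subspace of $Y$. So we may assume that it is $e^1\wedge\Lambda^1$ or $\Span(e^{12},e^{13},e^{23})$. In the second case $X_4$ violates (A). In the first case $F_\alpha=\RR e^{234}$, and $\diag(x,x^{-1},x^{-1},x^{-1})$ acts on it by $x^{-3}$. This gives (a).

Let $P\ne0$. Then no non-zero 1-form divides all elements of $V$, so $V\wedge\Lambda^1=\Lambda^3$ and $\gamma\equiv0$. Also $\iota_L\alpha\neq0$ for $L\ne0$, so the class is admissible. A form of signature $(p,n)$ and nullity $r$ embeds into $Y$ if and only if $p+r\le3$ and $n+r\le3$. This always holds in dimension 3, and in dimension 4 it means that the form is indefinite. Now Lemma~\ref{L2} gives (b), unless $V^\perp$ is totally isotropic.

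That happens exactly if $\dim\fa=4$ and $P$ has rank 2. Then we may assume $V^\perp=\Span(e^{12},e^{13})$, so $\alpha$ is as in (c). The stabiliser of $V$, together with $-1$, induces all linear maps of $V$ that preserve $V^\perp+\RR e^{14}$ and $V^\perp+\RR e^{23}$. Hence only the lines $\RR A_3$ and $\RR A_4$ matter, and Witt's theorem gives (c).
\end{proof}

\begin{pr}\label{P3}
For $\fl=\RR^5$ the orbits are represented by
$$\begin{array}{l|l|l}
\alpha&\gamma&\\\hline
e^{12}&e^{135}+e^{245}&\\\hline
(e^{12},e^{13})&e^{145}+\delta e^{234}&\ep_1\le\ep_2\\
(e^{12},e^{13})\text{ or }(e^{12},e^{13})_W&e^{245}&\\
(e^{12},e^{34})&e^{145}+\delta e^{235}&\ep_1\le\ep_2\\
(e^{12}+e^{34},e^{13}-e^{24})&e^{145}+\eta e^{235}&\ep_1=-\ep_2=1\\
(e^{12},e^{13}-e^{24})_W&e^{145}+\eta e^{235},\ e^{345}&
\end{array}$$
\end{pr}
\begin{proof}
Let $\dim\fa=1$. Then $\alpha\wedge\alpha=0$, so $\alpha=e^{12}$. We have $\gamma\equiv e^1\wedge\omega_1+e^2\wedge\omega_2+ce^{345}$ with 2-forms $\omega_i$ in $e^3,e^4,e^5$. If $c\ne0$, adding multiples of $e^1,e^2$ to $e^3,e^4,e^5$ removes the $\omega_i$, and we are in (\ref{dec}). If $c=0$, then (A) says that $\omega_1,\omega_2$ are independent. All such pairs are equivalent under $\GL_3$.

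Let $\dim\fa=2$. Over $\mathbb C$ we can write $T=\beta_1\beta_2$, and then $\beta_1\wedge\beta_2=0$. If one $\beta_i$ has rank 4, this forces the other to involve only the same four 1-forms. If both have rank 2, they involve at most four 1-forms as well. So we may assume $V\subset Y$.

If $Q|_V=0$, then $V=e^1\wedge U$ with $U=\Span(e^2,e^3)$, and $T$ defines a metric on $U$. We have $\gamma\equiv\theta\wedge e^{45}+e^{23}\wedge w$ with $\theta\in\RR e^1\oplus U$ and $w\in\Span(e^4,e^5)$. Condition (A) says $\theta\neq0$. If $\theta\in\RR e^1$, the unipotent radical of the stabiliser acts trivially, and only the vanishing of $w$ matters. Otherwise we can move $\theta$ into $U$ and remove $w$ by adding elements of $U$ to $e^4,e^5$. What remains is a line in $U$ up to isometry. This gives the second and third rows.

If $Q|_V\ne0$, then $\gamma\equiv\beta\wedge e^5$ with $\beta\in Y/V$, and (A) says $\beta\ne0$. By Lemma~\ref{L2}, the orbit is determined by the three-dimensional space $V+\RR\beta$ with the tensor $T$ and the form $Q$ up to a factor. As $T$ is non-degenerate and $Q$-traceless, we get the last three forms $\alpha$ according as $Q|_V$ is indefinite, definite or of rank one.

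In the first two cases we choose $\beta\perp V$, and only the sign of $Q(\beta,\beta)$ remains. In the indefinite case $e^{12}\mapsto-e^{12}$ preserves $T$ and reverses $Q|_V$, so the signs $+$ and $-$ are equivalent. In the case of rank one, either $\beta$ can be chosen orthogonal to $V$, which gives three classes, or $Q(\beta,e^{12})\ne0$. Then $\beta$ can be chosen isotropic and orthogonal to $e^{13}-e^{24}$, which gives one class.
\end{proof}

\subsubsection*{The algebras $\fh\oplus\RR$ and $\fh\oplus\RR^2$}

Put $U=\Span(e^1,e^2)$ and $W=\Span(e^j\mid j\ge4)$. Then $R=\GL(U)\times\GL(W)$, and $N$ is generated by $D_{3j}$, $D_{j1}$, $D_{j2}$ for $j\ge4$. We have $H^2=U\wedge(\RR e^3\oplus W)\oplus\Lambda^2W$. A 4-form is exact if and only if it does not involve $e^3$.

Write $\alpha=\vartheta\wedge e^3+\alpha'$, where $\vartheta\in U\otimes\fa$ and $\alpha'$ does not involve $e^3$. Then $\la\alpha\wedge\alpha\ra$ is exact if and only if $\la\vartheta\wedge\alpha'\ra=0$. The image $E$ of $\vartheta$ equals $\fa_1$. It is non-zero by (\ref{line}), and (B) says that it is non-degenerate. There are two types.

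\emph{Type I: $\dim E=2$.} An element $M\in\GL(U)$ acts on $\vartheta\wedge e^3$ by $(\det M)M$. So we may assume $\vartheta=e^1A_1+e^2A_2$ for any prescribed basis of $E$, and what remains of $\GL(U)$ is a copy of $O(E)$. The equation $\la\vartheta\wedge\alpha'\ra=0$ says that the $E$-component of $\alpha'$ is $\sum_{j\ge4}q_j\vartheta\wedge e^j$ with self-adjoint operators $q_j$ on $E$. The derivation $D_{3j}$ removes the trace of $q_j$. In an orthonormal basis and in a Witt basis, respectively, the form $\vartheta\wedge e^3+q_4\vartheta\wedge e^4$ then reads
\begin{align*}
\beta_{\lambda,\mu}&=(e^{13}+\lambda e^{14}+\ep_1\mu e^{24},\ e^{23}-\lambda e^{24}+\ep_2\mu e^{14}),\\
\beta^W_{\lambda,\mu}&=(e^{13}+\lambda e^{24},\ e^{23}+\mu e^{14})_W .
\end{align*}

\emph{Type II: $\dim E=1$.} We may assume $\vartheta=e^1A_1$ with a unit vector $A_1$. The $E$-component of $\alpha'$ is divisible by $e^1$ and is removed by the $D_{3j}$. Thus $\alpha_1=e^{13}$, and the other components of $\alpha$ do not involve $e^3$.

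We denote the weights of $e^1,e^2,e^4,e^5$ by $x,y,w,v$.

\begin{pr}\label{P4}
For $\fl=\fh\oplus\RR$ the orbits are represented by $\gamma=0$ and the following forms $\alpha$.
\begin{itemize}
\item[(a)] $\alpha=(e^{13},e^{14},e^{24})$, or the same form with $A_2,A_3$ a Witt basis of $A_1^\perp$.
\item[(b)] $\alpha=\beta+e^{14}B_1+e^{24}B_2$, where $B_1,B_2$ span $\{A_1,A_2\}^\perp$. The matrix $r_{ij}=\la B_i,B_j\ra$ has rank $\dim\fa-2$, and $(\beta,r)$ is one of
$$\begin{array}{ll}
\beta_{1,0},\ \ep_1\le\ep_2,&r_{12}\ge0,\text{ and }r_{11}\le r_{22}\text{ if }\ep_1=\ep_2;\\
\beta^W_{1,-1},&r_{11}\le r_{22};\\
\beta^W_{1,0},&r\text{ up to }(r_{11},r_{12},r_{22})\sim(t^3r_{11},t^2r_{12},tr_{22}),\ t>0;\\
\beta_{0,0},\ \ep_1\le\ep_2,&r\text{ up to }O(E)\text{ and positive factors.}
\end{array}$$
\end{itemize}
\end{pr}
\begin{proof}
In type I we have $B^3+V\wedge Z^1=\Lambda^3$, so $\gamma\equiv0$. The orbit is given by $(q_4,r)$ up to $O(E)$ and $(q_4,r)\sim(wq_4,w^2r)$. The traceless operator $q_4$ has non-zero real eigenvalues, has imaginary eigenvalues, is nilpotent and non-zero, or vanishes. This gives the four forms $\beta$.

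The stabiliser of $\beta_{1,0}$ acts on $r$ by sign changes of $e^1,e^2$ and, if $\ep_1=\ep_2$, by their interchange. That of $\beta^W_{1,-1}$ acts only by the interchange. That of $\beta^W_{1,0}$ is given by $xy=1$, $w=x^2$, and multiplies $r_{11},r_{12},r_{22}$ by $x^6,x^4,x^2$. This proves (b).

In type II we have $\alpha=e^{13}A_1+e^{14}A_2+e^{24}A_3$ for a basis $A_2,A_3$ of $A_1^\perp$. The derivation $D_{21}$ adds multiples of $A_3$ to $A_2$, and the weights $x^2y,xw,yw$ are independent. This gives (a), according as $A_3$ is non-isotropic or isotropic. Here $F_\alpha=\RR e^{234}$. The velocities $\xi(D_{42})\equiv\la A_2,A_3\ra e^{234}$ and $\xi(D_{41})\equiv-\la A_3,A_3\ra e^{234}$ are not both zero, so we can achieve $\gamma=0$. In both types $\iota_L\alpha\ne0$ for every central $L\ne0$, so (A) holds.
\end{proof}

\begin{pr}\label{P5}
For $\fl=\fh\oplus\RR^2$ the orbits are represented by
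$$\begin{array}{l|l|l}
\alpha&\gamma&\\\hline
e^{13}&e^{145}+\delta e^{234},\ e^{245}+\delta e^{234}&\\\hline
\beta_{1,0}+(\ep_1e^{25},\ep_2e^{15})&-2e^{345}&\ep_1\le\ep_2\\
\beta_{\delta,0}\text{ or }\beta_{c,1}&e^{145}&c\ge0\\
\beta^W_{0,\delta}\text{ or }\beta^W_{1,\eta}&e^{145}&\\
(e^{13},e^{45})&e^{234}&\\
(e^{13},e^{14}+e^{25})&-\ep_2e^{345}&\\
(e^{13},e^{14})&e^{235}+ce^{245},\ e^{245}+\delta e^{234}&c\ge0\\
(e^{13},e^{24})&e^{145}+\delta e^{235},\ e^{235}&
\end{array}$$
\end{pr}
\begin{proof}
We have $H^3=\RR e^{123}\oplus(U\wedge e^3\wedge W)\oplus(U\wedge e^{45})$ and $de^{345}=e^{1245}$.

\emph{Type I.} Here $\gamma$ is congruent to a fixed multiple of $e^{345}$ plus $\theta\wedge e^{45}$, with a unique $\theta\in U$. If $q_4,q_5$ are independent, $\GL(W)$ brings $\alpha$ to the second row. Then $\frac12\la\alpha\wedge\alpha\ra=-2e^{1245}$, and $\theta$ is removed by
$$\xi(D_{51})\equiv-3e^{134}-\ep_1e^{235}\equiv-4\ep_1e^{245},\qquad\xi(D_{52})\equiv-3e^{234}+\ep_2e^{135}\equiv-4\ep_2e^{145}.$$

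Otherwise we may assume $q_5=0$. Then $\gamma$ is closed, and (A) says $\theta\ne0$. All velocities lie in $B^3+U\wedge e^{34}=B^3+V\wedge e^4$. So the orbit is given by $(q_4,\theta)$ up to $O(E)$ and separate non-zero factors. If $\theta$ is not isotropic, take $\theta=e^1$ in an orthonormal basis. Then $(\lambda,\mu)$ is determined up to a factor and the sign of $\lambda$. If $\theta$ is isotropic, take $\theta=e^1$ in a Witt basis. Then $(\lambda,\mu)\sim(wx^{-2}\lambda,wx^2\mu)$. This gives the third and fourth rows.

\emph{Type II.} Put $\alpha_2=0$ if $\dim\fa=1$. If $\alpha_2$ contains $e^{45}$, the $D_{ji}$ remove its other terms. Otherwise $\alpha_2\in U\wedge W$, and it is equivalent to one of $0$, $e^{14}+e^{25}$, $e^{14}$, $e^{24}$. Modulo $e^{13}\wedge Z^1$, the closed part of $\gamma$ is $\theta\wedge e^{45}+ge^{234}+fe^{235}$ with $\theta\in U$. The weights satisfy $x^2y=\pm1$.

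For $\alpha_2=0$, condition (A) says $\theta\ne0$, and the $D_{ji}$ with $j\ge 4$, $i\le 2$ act trivially. It only matters whether $\theta\in\RR e^1$ and whether $(f,g)=0$. For $\alpha_2=e^{45}$ the term $\theta\wedge e^{45}$ is congruent to zero. Again it only matters whether $(f,g)=0$, and that case is in (\ref{dec}).

For $\alpha_2=e^{14}+e^{25}$ we have $\gamma\equiv-\ep_2e^{345}+ge^{234}+fe^{235}$. The velocities $\xi(D_{52})\equiv-\ep_2e^{234}$ and $\xi(D_{42})\equiv2\ep_2e^{235}$ remove $g$ and $f$.

For $\alpha_2=e^{14}$ we have $\gamma\equiv ce^{245}+ge^{234}+fe^{235}$, and (A) says $(c,f)\ne0$. The only non-zero velocity is $\xi(D_{54})=fe^{234}$. Since $xw=\pm1$, the weights of $e^{245}$ and $e^{235}$ have ratio $\pm1$, and $e^{234}$ has weight $\pm y^2$.

For $\alpha_2=e^{24}$ we have $\gamma\equiv ae^{145}+ge^{234}+fe^{235}$, and (A) says $(a,f)\ne0$. Here $D_{41}$ removes $g$, while $a$ and $f$ are invariant under $N_\alpha$. Their weights are $xwv$ and $xy^2v$, whose ratio is $\pm y^{-3}$ because $yw=\pm1$.
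\end{proof}

\subsubsection*{The algebra $\fg_{5,2}$}

\begin{pr}\label{P6}
For $\fl=\fg_{5,2}$ the orbits are represented by
$$\begin{array}{l|l|l}
\alpha&\gamma&\\\hline
e^{24}&e^{145}+\eta e^{135},\ e^{145}+be^{135}+e^{235}&\\
e^{14}+e^{23}&-\ep_1e^{245}+\eta e^{135}&\\
e^{23}&e^{145}&\\\hline
(e^{24},e^{35})&e^{145},\ \delta e^{125}&\ep_1\le\ep_2\\
(e^{24}-e^{35},e^{25}+e^{34})&e^{145},\ \eta e^{124}&\ep_1=-\ep_2=1\\
(e^{24},e^{25}+e^{34})_W&\delta e^{145}+\eta e^{135}&\\
(e^{24},e^{15})&\delta e^{235}&\\
(e^{24},e^{15}+e^{23})&-\ep_2e^{345}&\\
(e^{24},e^{23})&e^{145}+be^{135}+ce^{235}&c\ge0\\
(e^{24}+e^{15},e^{14})_W&\eta e^{135},\ \pm e^{235}&\\
(e^{24}+e^{15},e^{14}+e^{23})_W&-e^{345}&\\
(e^{14},e^{15})&0&\ep_1\le\ep_2\\
(e^{14},e^{15})\text{ or }(e^{14},e^{15})_W&e^{234}&\\
(e^{14}+e^{23},e^{15})&-\ep_1e^{245}&\\
(e^{14}+e^{23},e^{15})_W&-e^{345}&\\
(e^{14}+ce^{23},e^{23})&-\ep_1ce^{245}+\eta e^{135}&c>0\\
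(e^{14}+ce^{23},e^{23})&-\ep_1ce^{245}+e^{235}&c=1/\sqrt3,\ \ep_1=\ep_2
\end{array}$$
\end{pr}
\begin{proof}
Put $U=\Span(e^2,e^3)$. Then $R=\RR^*\times\GL(U)$, and $N$ is generated by $D_{21}$, $D_{31}$, $D_{43}$, $D_{53}$, $D_{52}$. The unipotent triangular subgroup of $\GL(U)$ is generated by $D_0=D_{32}+D_{54}$. The weights of $e^1,\dots,e^5$ are $x,y,z,xy,xz$.

We have $B^3=\Span(e^{123},e^{125}-e^{134})$, and $B^4$ is spanned by $de^{245}=-e^{1234}$ and $de^{345}=-e^{1235}$. A basis of $H^3$ is $e^{145},e^{135},e^{235},e^{234},e^{124},e^{125}$. We call the coefficients of the first four forms $a,b,f,g$. The first three have weights $x^3yz$, $x^2z^2$, $xyz^2$. Modulo exact forms,
$$\alpha=e^{24}S_0+(e^{25}+e^{34})S_1+e^{35}S_2+e^{14}B_0+e^{15}B_1+e^{23}C .$$
The first three forms span a copy of $S^2U$. The space $\fa_1$ is spanned by the $S_i$ and $B_i$. The form $\la\alpha\wedge\alpha\ra$ is exact if and only if
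\begin{equation}\label{cup}
\la S_0,S_2\ra=\la S_1,S_1\ra,\quad\la S_0,B_1\ra=\la S_1,B_0\ra,\quad\la S_1,B_1\ra=\la S_2,B_0\ra .
\end{equation}
The derivations $D_{21}$ and $D_{31}$ add $(S_0,S_1)$ and $(S_1,S_2)$ to $(B_0,B_1)$. The derivations $D_{43},D_{53},D_{52}$ add $S_0,S_1,-S_2$ to $C$.

\medskip\noindent\textbf{Case 1: the $S_i$ span a plane.}
Conditions (A) and (B) hold. The pairs $(S_0,S_1)$ and $(S_1,S_2)$ are independent. Hence (\ref{cup}) imposes two independent conditions on $(B_0,B_1)$, and these pairs span the solutions. So we can remove $B_0,B_1,C$, and $N_\alpha$ is one-dimensional. There are three orbits of planes in $S^2U$. On each of them $R$ is transitive on the non-degenerate $T$ satisfying (\ref{cup}), by means of diagonal, conformal and triangular matrices respectively. This gives the following three forms, for which $\gamma$ is closed.

For $(e^{24},e^{35})$, the space $F_\alpha$ is spanned by $e^{145}$ and $e^{125}$, and $\xi(D_{53})\equiv-ae^{125}$. With $xy^2=\pm1$ and $xz^2=\pm1$, the two weights are $\pm x^2$ and $\pm x$.

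For $(e^{24}-e^{35},e^{25}+e^{34})$, it is spanned by $e^{145}$ and $e^{124}\equiv e^{135}$, and $\xi(D_{43}-D_{52})\equiv2ae^{124}$. The group $R_\alpha$ acts on $U$ by conformal maps of ratio $\rho$ with $x^2\rho^4=1$. It multiplies the two forms by $\pm\rho^{-4}$ and $\rho^{-2}$.

For $(e^{24},e^{25}+e^{34})_W$, it is spanned by $e^{145}$ and $e^{135}$, and $\xi(D_{52})\equiv0$. The group $R_\alpha$ is diagonal with $x^2y^3z=1$. The two weights are $xy^{-2}$ and $x^{-2}y^{-6}$.

\medskip\noindent\textbf{Case 2: the $S_i$ span a line $\RR A$.}
Suppose that the corresponding element of $S^2U$ has rank two. Then (\ref{cup}) shows that $A$ is orthogonal to $A,B_0,B_1$, contrary to (B). So we may assume $S_0=A$ and $S_1=S_2=0$. Now (\ref{cup}) says $B_1\perp A$.

\emph{Let $A$ be non-isotropic.} Using $D_{21}$ and $D_{43}$ we achieve $\alpha_1=e^{24}$. Using $D_0$ and diagonal matrices we bring $\alpha_2$ to $e^{15}+\delta e^{23}$, $e^{14}+\delta e^{23}$ or $e^{23}$. If $\dim\fa=1$ we put $\alpha_2=0$. In all cases $e^{124}\equiv e^{234}\equiv0$.

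For $\alpha_2=e^{14}+\delta e^{23}$, the restriction of $\iota_{X_5}\gamma$ to $\fl\times\fl^2$ is a combination of $e^{14}$ and $e^{24}$, so (A) fails.

For $\alpha_2=e^{15}+\delta e^{23}$ we have $\gamma\equiv-\ep_2\delta e^{345}+ae^{145}+fe^{235}$, and
$$\xi(D_{52})\equiv\ep_2e^{145},\qquad\xi(D_{53})\equiv-\ep_2\delta e^{235},\qquad\xi(D_{31})\equiv-2\ep_2\delta e^{145}.$$
So $a$ is removed, and $f$ is removed if $\delta=1$. If $\delta=0$, then $f$ is invariant. Its weight is $\pm y^7$, since $xy^2=\pm1$ and $x^2z=\pm1$.

For $\alpha_2\in\{0,e^{23}\}$, condition (A) says $a\ne0$. Then $D_{53}$ removes the coefficient of $e^{125}$. None of $D_0,D_{31},D_{52},D_{53}$ changes $a,b,f$. We normalise $a=1$. If $xy^2=\pm1$ and $x^3yz=1$, the weights of $b$ and $f$ are $y^6$ and $\pm y^9$. For $\alpha_2=0$ the factor $y$ is free. For $\alpha_2=e^{23}$ the equation $yz=\pm1$ forces $y=\pm1$.

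\emph{Let $A$ be isotropic.} Complete $A=A_1$ to a Witt basis. Then $B_1\in\RR A$, and (B) says $B_0\notin\RR A$. Using $D_{21}$, $D_{43}$ and diagonal matrices we reach $\alpha=(e^{24}+\delta'e^{15},e^{14}+\delta e^{23})_W$ with $\delta'\in\{0,1\}$. For $\delta'=0$ the vector $X_5$ violates (A) as above. For $\delta'=1$ we have $e^{124}\equiv e^{125}\equiv e^{234}+e^{135}\equiv0$, and $\gamma\equiv-\delta e^{345}+ae^{145}+be^{135}+fe^{235}$. Moreover,
$$\xi(D_{53})\equiv-e^{145}-\delta e^{235},\qquad\xi(D_{31})\equiv-2\delta e^{145},\qquad\xi(D_{52})\equiv2\delta e^{135}.$$
For $\delta=1$ these remove $a,b,f$. For $\delta=0$ they remove $a$, and the last generator of $N_\alpha$ has $\xi(D_0-D_{21})\equiv-2fe^{135}$. The group $R_\alpha$ is given by $xy=x^3z=1$, so $b$ and $f$ have weights $x^{-4}$ and $x^{-6}$.

\medskip\noindent\textbf{Case 3: all $S_i$ vanish.}
Now $\gamma$ is the sum of $-\la B_0,C\ra e^{245}-\la B_1,C\ra e^{345}$ and a closed form. Modulo $B^3$, $e^{124}$ and $e^{125}$, formula (\ref{xi}) gives
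\begin{align*}
\xi(D_{43})&=-\la B_0,B_0\ra e^{145}-2\la B_0,C\ra e^{235}+ae^{135},\\
\xi(D_{21})&=-2\la B_0,C\ra e^{145}-\la C,C\ra e^{235}+fe^{135},\\
\xi(D_{53})&=-\la B_0,B_1\ra e^{145}+\la B_0,C\ra e^{234}-\la B_1,C\ra e^{235},\\
\xi(D_{52})&=\la B_1,B_1\ra e^{145}-2\la B_1,C\ra e^{234},\\
\xi(D_{31})&=-2\la B_1,C\ra e^{145}+\la C,C\ra e^{234}.
\end{align*}

\emph{Let $B_0,B_1$ be independent.} Then (A) and (B) hold, and only $a,f,g$ survive in $F_\alpha$. We can make $B_0,B_1$ any prescribed basis of $\fa$. After that, $R$ acts on $C$ and on $(g,f)$ by isometries and scalings. If $C\ne0$, we may take $C=B_0=A_1$ and $B_1=A_2$ for an orthonormal or a Witt basis. In both cases the velocities span all three directions. If $C=0$, then $a$ is removed and $(g,f)$ is invariant under $N$. It is zero, non-isotropic or isotropic.

\emph{Let $B_0,B_1$ span a line.} By (B) we may assume $B_0=A_1$ and $B_1=0$. So $\alpha=(e^{14}+ce^{23},e^{23})$. If $\dim\fa=1$, we omit the second entry and put $\ep_2=0$. Condition (A) says $c\ne0$. We normalise $c=1$ if $\dim\fa=1$, and $c>0$ otherwise. Then $R_\alpha$ is given by $x^2y=\pm1$, $z=x^2$, so $b$ and $f$ have weights $x^6$ and $\pm x^3$.

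We have $e^{124}\equiv e^{125}\equiv0$, and $D_{53}$ removes $g$. Only the commuting derivations $D_{43}$ and $D_{21}$ change $(a,b,f)$. Their $(a,f)$-components have determinant $3c^2-\ep_1\ep_2$. If this is non-zero, each $N_\alpha$-orbit has exactly one point with $a=f=g=0$, and $b$ scales to $\eta$. If it is zero, we remove $a$ by $D_{43}$. What remains is $\xi(D_{21}-2cD_{43})\equiv fe^{135}$. So either $f=0$ and $b=\eta$, or $f=1$ and $b=0$.

\emph{Let $B_0=B_1=0$.} Then $\alpha=e^{23}$, and (A) says $a\ne0$. First $D_{21}$ and $D_{31}$ remove $f$ and $g$. Then $D_{43},D_{53},D_{52}$ remove the coefficients of $e^{135},e^{125},e^{124}$. Finally $x$ scales $a$ to $1$.
\end{proof}

\subsubsection*{The algebra $\fg_{4,1}\oplus\RR$}

\begin{pr}\label{P7}
For $\fl=\fg_{4,1}\oplus\RR=(0,0,12,13,0)$ the orbits are represented by
$$\begin{array}{l|l|l}
\alpha&\gamma&\\\hline
e^{14}&e^{235}+\delta e^{234}&\\
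e^{14}+e^{25}&-\ep_1e^{345}&\\\hline
(e^{14},e^{23}+e^{15})&\ep_2e^{245}&\\
(e^{14}+e^{25},e^{23}+\nu e^{15})&-\ep_1e^{345}+\ep_2\nu e^{245}&\nu\ge0\\
(e^{14}+ce^{25},e^{23}+e^{25})&-\ep_1ce^{345}&c>0\\
(e^{14},e^{23}+e^{25})&\nu e^{234}&\nu\ge0\\
(e^{14}+ce^{25},e^{25})&-\ep_1ce^{345}&c>0\\
(e^{14}+ce^{25},e^{25})&-\ep_1ce^{345}\pm e^{235}&c=1/\sqrt3,\ \ep_1=\ep_2\\
(e^{14},e^{25})&\delta e^{234}&\\
(e^{14}+e^{25},e^{15})&-\ep_1e^{345}&\\
(e^{14},e^{15})&\delta e^{235},\ e^{234}+ce^{235}&c\ge0
\end{array}$$
\end{pr}
\begin{proof}
The group $R$ is diagonal with weights $x,y,xy,x^2y,w$, and $N$ is generated by $D_{21}$, $D_{42}$, $D_{45}$, $D_{51}$, $D_{52}$. A basis of $H^2$ is $e^{14},e^{23},e^{25},e^{15}$, with weights $x^3y,xy^2,yw,xw$. A basis of $H^3$ is $e^{134},e^{234},e^{235},e^{145}$. The space $B^4$ is spanned by $de^{345}=e^{1245}$ and $de^{245}=e^{1235}$.

By (\ref{line}) and (B), the coefficient of $e^{14}$ in $\alpha$ is non-isotropic. It is orthogonal to that of $e^{23}$, since $\la\alpha\wedge\alpha\ra$ cannot contain $e^{1234}$. Then (B) holds for all $k$. Using $D_{21}$ and $D_{45}$ we reach
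$$\alpha=(e^{14}+ce^{25},\ pe^{23}+qe^{25}+re^{15}),\qquad qr=0,$$
where $p=q=r=0$ stands for $\dim\fa=1$. The relations in $F_\alpha$ are $e^{145}\equiv pe^{235}\equiv0$, and
$$\gamma\equiv-\ep_1ce^{345}+\ep_2pr\,e^{245}+se^{134}+ge^{234}+fe^{235}.$$
The weights of $g$ and $f$ are $x^3y^3$ and $xy^2w$. The generators of $N_\alpha$ have velocities
\begin{gather*}
\xi(D_{42})\equiv\ep_1(e^{134}+2ce^{235}),\qquad\xi(D_{51})\equiv-2\ep_1ce^{134}-(\ep_1c^2+\ep_2q^2)e^{235},\\
\xi(D_{52})\equiv-\ep_1ce^{234},\qquad\xi(D_{21}-cD_{45})\equiv-\ep_2p^2e^{234}+g(e^{134}-ce^{235}).
\end{gather*}
The last generator is present only if $q=0$. In all cases $D_{42}$ removes $s$. Condition (A) is automatic unless $c=q=r=0$. In that case it says $p=0$ and $f\ne0$.

Let $p\ne0$. We normalise $p=1$, which leaves $x,y=\pm1$. If $q=0$, then $g$ is removed, and $(c,r)\sim(\pm wc,wr)$. This gives the third and fourth rows. If $q\ne0$, we normalise $q=1$, and $c$ is determined up to sign. For $c\neq0$ we can remove $g$. For $c=0$ it is invariant up to sign. This gives the fifth and sixth rows.

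Let $p=0$ and $q=1$. Then $x^3y=\pm1$ and $yw=\pm1$, so we may assume $c\ge0$. The $(s,f)$-components of $\xi(D_{42})$ and $\xi(D_{51})$ have determinant $3c^2-\ep_1\ep_2$. For $c=0$ only $g$ remains, with weight $\pm y^2$. For $c>0$ we can remove $g$. We can also remove $f$, unless the determinant vanishes. In that case $f$ remains, and its weight is $x^{-2}$ because $w=x^3$.

Let $p=q=0$ and $r\in\{0,1\}$. We can normalise $c\in\{0,1\}$. For $c=1$ all of $s,f,g$ are removed. For $c=0$ the coefficients $g$ and $f$ are invariant, with weights $\pm y^2$ and $xw\cdot y^2$. Here $xw=\pm1$ if $r=1$, and $xw$ is free if $r=0$.
\end{proof}

\subsubsection*{The algebras $L_{5,6}$, $L_{5,7}$ and $L_{5,9}$}

\begin{pr}\label{P8}
For $\fl=L_{5,6}$ and $\fl=L_{5,7}$ the orbits are represented by
$$\begin{array}{l|l|l|l}
\fl&\alpha&\gamma&\\\hline
L_{5,6}&e^{15}+e^{24}&\ep_1e^{345}&\\
L_{5,7}&e^{15}&\delta e^{234}&\\
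L_{5,7}&e^{15}+e^{23}&\ep_1e^{245}&\\\hline
L_{5,6}&(e^{15}+e^{24},\nu e^{23})&\ep_1e^{345}&\nu>0\\
L_{5,7}&(e^{15}+ce^{23},e^{23})&\ep_1ce^{245}&c\ge0\\
L_{5,7}&(e^{15}+ce^{23},e^{23})&\ep_1ce^{245}+\nu e^{234}&c=1/\sqrt3,\ \ep_1=\ep_2,\ \nu\ne0
\end{array}$$
\end{pr}
\begin{proof}
Put $\omega=e^{15}+e^{24}$ for $L_{5,6}$ and $\omega=e^{15}$ for $L_{5,7}$. Modulo exact forms, $\alpha=\omega A+(e^{25}-e^{34})A'+e^{23}C$. The space $B^4$ is spanned by $e^{1234}$, $de^{245}=e^{1235}$ and $de^{345}=e^{1245}$. The coefficients of $e^{2345}$ and $e^{1345}$ in $\la\alpha\wedge\alpha\ra$ show that $A'$ is orthogonal to $\fa_3=\Span(A,A')$. By (B) and (\ref{line}) we get $A'=0$, and $A$ is non-isotropic. Conversely, these conditions imply (A) and (B), because $\fa_2=\fa_3=\RR A$ and $\fa_1=\fa$. In $F_\alpha$ we have $e^{125}\equiv e^{134}\equiv0$.

For $L_{5,6}$ the weights are $x,x^2,\dots,x^5$, and $N$ is generated by $D_{21}+D_{54}$, $D_{42}+D_{53}$ and $D_{52}$. The first generator maps $\omega$ to $2e^{14}$, which is cohomologous to $-2e^{23}$. So we can make $C\perp A$. Normalising $A$ leaves $x=\pm1$, and we obtain the stated forms $\alpha$. The directions of $F_\alpha$ are $e^{145}-e^{235}$ and $e^{234}\equiv e^{135}$. Both are removed, by
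$$\xi(D_{42}+D_{53})\equiv\ep_1(e^{145}-e^{235}),\qquad\xi(D_{52})\equiv3\ep_1e^{234}.$$

For $L_{5,7}$ the weights are $x,y,xy,x^2y,x^3y$, and $N$ is generated by $D_{21}$, $D_{42}+D_{53}$ and $D_{52}$. It fixes $[\alpha]$. Scaling gives $\alpha=(e^{15}+ce^{23},e^{23})$ with $c\ge0$, or $\alpha=e^{15}+ce^{23}$ with $c\in\{0,1\}$. In the latter case we put $\ep_2=0$. We have $\gamma\equiv\ep_1ce^{245}+ae^{145}+ge^{234}$ and $\xi(D_{52})\equiv0$. Furthermore,
$$\xi(D_{42}+D_{53})\equiv\ep_1(e^{145}-2ce^{234}),\qquad\xi(D_{21})\equiv2\ep_1ce^{145}-(\ep_1c^2+\ep_2)e^{234}.$$
These remove $a$ and $g$ unless $3c^2=\ep_1\ep_2$. In that case $g$ remains, with weight $x^3y^3$. For $\alpha=e^{15}$ this weight is $\pm x^{-9}$. For $\dim\fa=2$ the group $R_\alpha$ is given by $x=y=\pm1$, and the weight is $1$.
\end{proof}

\begin{pr}\label{P9}
For $\fl=L_{5,9}$ the orbits are represented by the following data.
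\begin{itemize}
\item[(a)] $\alpha=e^{14}\pm e^{25}$ and $\gamma=\mp\ep_1e^{345}$.
\item[(b)] $\alpha=e^{14}A_1+e^{25}A_2$, where $A_1,A_2$ has Gram matrix $\left(\begin{smallmatrix}p&r\\r&q\end{smallmatrix}\right)$. Here $p\le q$ lie in $\{0,\pm1\}$, $r^2\ne pq$, and $r=\pm1$ if $pq=0$. We have $\gamma=-re^{345}+\gamma'$, where $\gamma'=0$ except in the following cases:
$$\begin{array}{ll}
r=0:&\gamma'=\nu e^{135},\ \nu\ge0;\\
p=q=2r:&\gamma'=\nu e^{134},\ \nu\ge0;\\
p=q=-2r:&\gamma'=\nu e^{134},\ \nu\in\RR.
\end{array}$$
\item[(c)] $\alpha=(e^{14}-e^{25})A_1+(e^{15}+e^{24})A_2$, where $A_1,A_2$ has Gram matrix $\diag(p,q)$ with $p\ge q$, $pq\ne0$ and $|p|+|q|=4$. We have $\gamma=(p+q)e^{345}+\gamma'$, where $\gamma'=0$ except in the following cases:
$$\begin{array}{ll}
(p,q)=(3,-1):&\gamma'=\nu e^{135},\ \nu\ge0;\\
(p,q)=(1,-3):&\gamma'=\nu e^{134},\ \nu\ge0;\\
(p,q)=(2,-2):&\gamma'=\nu e^{134},\ \nu\in\RR.
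\end{array}$$
\item[(d)] $\alpha=(e^{14},e^{15}+e^{24})$ and $\gamma=\ep_2e^{345}$, or $\alpha=(e^{14},e^{15}+e^{24})_W$ and $\gamma=\eta e^{235}$.
\end{itemize}
\end{pr}
\begin{proof}
Here $R=\GL(U)$ with $U=\Span(e^1,e^2)$, and $N$ is generated by $D_{42},D_{52},D_{51}$. The group $N$ acts trivially on $H^2\cong S^2U\otimes\det$. A basis of $H^2$ is $s_0=e^{14}$, $s_1=e^{15}+e^{24}$, $s_2=e^{25}$, with weights $x^3y,x^2y^2,xy^3$. The forms $h_i=-s_i\wedge e^3$ are a basis of $H^3\cong S^2U\otimes\det^2$. Explicitly, $h_0=e^{134}$, $h_1\equiv2e^{135}\equiv2e^{234}$ and $h_2=e^{235}$. All elements of $V\wedge Z^1$ are exact.

Write $\alpha=\sum s_iS_i$, $g_{ij}=\la S_i,S_j\ra$ and $\kappa=g_{11}-g_{02}$. Then $\frac12\la\alpha\wedge\alpha\ra=\kappa\,de^{345}$, so $F_\alpha=\kappa e^{345}+H^3$. Condition (B) always holds. Condition (A) fails only if $\alpha$ is equivalent to the single form $s_0$. By (\ref{xi}),
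$$\xi(D_{42})\equiv\sum g_{0j}h_j-\kappa h_2,\quad\xi(D_{52})\equiv\sum g_{1j}h_j+\tfrac\kappa2h_1,\quad-\xi(D_{51})\equiv\sum g_{2j}h_j-\kappa h_0 .$$
Hence $F_\alpha/N$ is the cokernel of
$$M=\begin{pmatrix}g_{00}&g_{01}&g_{02}-\kappa\\g_{01}&g_{11}+\kappa/2&g_{12}\\g_{02}-\kappa&g_{12}&g_{22}\end{pmatrix}.$$
If $\dim\fa=1$, then $\alpha=s_0\pm s_2$ and $M$ is invertible. This gives (a). If $\dim\fa=2$, we may assume that $V$ is one of the following three planes. Note that the interchange of $e^1$ and $e^2$ maps $s_0$ to $-s_2$ and $h_0$ to $h_2$, and that $\diag(1,-1)$ maps $h_1$ to $-h_1$.

The stabiliser of $\Span(s_0,s_2)$ in $R$ consists of the monomial matrices. This gives the normalisation in (b). We have $\kappa=-r$ and $\det M=-\frac r2(pq-4r^2)$. If $\det M=0$, then $pq\neq0$, so only signed permutations remain. For $r=0$ the cokernel is spanned by $h_1$. For $p=q=\pm2r$ it is spanned by $h_0$, with the relation $h_0=\mp h_2$. This proves (b).

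The stabiliser of $\Span(s_0-s_2,s_1)$ is the conformal group, which acts conformally on this plane. This gives the normalisation in (c). We have $\kappa=p+q$. The matrix $M$ has the eigenvectors $h_1$, $h_0-h_2$, $h_0+h_2$ with eigenvalues $\frac12(p+3q)$, $3p+q$, $-(p+q)$. The group $R_\alpha\subset O(2)$ can change the signs of the first two and fixes the third. This proves (c).

The stabiliser of $\Span(s_0,s_1)$ is triangular, and we obtain the two forms in (d). For the first, $\kappa=\ep_2$ and $M$ is invertible. For the second, $\kappa=0$ and the cokernel is spanned by $h_2$. Its weight is $x^2y^4$, where $x^5y^3=1$.
\end{proof}

\subsubsection*{The algebras of dimension 6}

\begin{pr}\label{P10}
For $\dim\fl=6$ and $\fa=0$ the orbits are represented by
$$\begin{array}{l|l}
\fl&\gamma\\\hline
\RR^6&e^{135}-e^{146}-e^{236}-e^{245},\quad e^{156}-e^{246}+e^{345}\\\hline
\fg_{5,2}\oplus\RR&e^{145}+e^{246}\pm e^{356},\quad e^{145}+e^{246}+e^{235},\\
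&e^{145}+e^{246}+\eta e^{236},\quad e^{145}+e^{236}+\delta e^{234}\\\hline
\ff&e^{146}+e^{256}\pm e^{345},\quad e^{146}+e^{256}+\delta e^{134},\\
&e^{156}+e^{246}+\eta e^{134}+\eta'e^{235}\quad(\eta\le\eta')
\end{array}$$
\end{pr}
\begin{proof}
For $\RR^6$, condition (A) says that $\gamma$ has no kernel. There are exactly three orbits of such forms, see the appendix of \cite{Br}. They are represented by the two listed forms and the one in (\ref{dec}).

For $\fg_{5,2}\oplus\RR$ we keep the notation of Proposition~\ref{P6} and give $e^6$ the weight $w$. The group $N$ has the additional generators $D_{46},D_{56},D_{61},D_{62},D_{63}$. Write
$$\gamma\equiv ae^{145}+\gamma'+ge^{234}+fe^{235}+(s+s'+he^{23})\wedge e^6$$
with $\gamma'\in\Span(e^{124},e^{125},e^{135})$, $s\in\Span(e^{24},e^{25}+e^{34},e^{35})$ and $s'\in\Span(e^{14},e^{15})$. For $L\in\fl^2$, condition (A) says $a\neq0$, and we take $a=1$. The normal subgroup generated by $D_{43},D_{53},D_{52},D_{46},D_{56}$ acts simply transitively on $(\gamma',s')$. So we put $\gamma'=s'=0$. We correct each other generator by the unique combination of these five that preserves this condition. The form $s$ is $N$-invariant, and the rest of (A) says $(s,h)\neq0$.

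If $s=e^{24}\pm e^{35}$, then $D_{62}$ and $D_{63}$ remove $f$ and $g$. The velocity $\xi(D_{61}+D_{52}\mp D_{43})\equiv\mp2e^{236}$ removes $h$. If $s=e^{24}$, then $D_{63}$ removes $g$, and $f$ is invariant. The only corrected generator that changes $h$ has velocity
$$\xi(D_{21}-D_{56}-fD_{43}+gD_{53})\equiv-2fe^{236}.$$
With $x^3yz=xy^2w=1$, the weights of $f$ and $h$ are $x^{-5}y^{-1}$ and $x^{-4}y^{-2}$. If $s=0$, then $f,g,h$ are $N$-invariant, and $R$ brings them to $0,\delta,1$.

For $\ff$ we have $R=\GL(U)$ with $U=\Span(e^1,e^2,e^3)$, and $N$ is generated by the $D_{ji}$ with $i\le3<j$. The space $H^3$ is the sum of two $R$-modules. The first is $S^2U\otimes\det$, and consists of the closed forms that are quadratic in $e^4,e^5,e^6$. The second is $S^2(\Lambda^2U)$, with basis
$$e^{134},\quad e^{235},\quad e^{135}\equiv e^{234},\quad e^{126},\quad e^{136}\equiv e^{124},\quad e^{236}\equiv e^{125}.$$
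Write $\gamma=\pi+\chi$ accordingly. Condition (A) says that $\pi$ has rank at least 2 as a quadratic form. So we may assume that $\pi$ is $e^{146}+e^{256}\pm e^{345}$, $e^{146}+e^{256}$ or $e^{156}+e^{246}$. The group $N$ translates $\chi$ by the span of the forms $D_{ji}\pi$.

In rank 3 this span is the whole second module. Indeed, $D_{41},D_{43},D_{53}$ give multiples of $e^{135},e^{136},e^{236}$, and $D_{42},D_{51},D_{63}$ give the independent forms $e^{126}\mp e^{235}$, $-e^{126}\pm e^{134}$, $-e^{134}-e^{235}$.

In rank 2 it is spanned by $e^{126},e^{136},e^{236}$ and $D_{63}\pi$. The quotient is the plane $S^2U_0/\RR\pi$, where $U_0=\Span(e^1,e^2)$, twisted by the square of the weight $z$ of $e^3$. If $\pi$ is semidefinite, its stabiliser acts on this plane by all rotations and positive scalings. So there is one non-zero orbit. For $\pi=e^{156}+e^{246}$, the plane has the basis $e^{134},e^{235}$. The stabiliser interchanges these forms or multiplies them by $x^2z^2$ and $y^2z^2$, where $x^2y^2z=1$. Only the unordered pair of signs remains.
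\end{proof}

Together with the theorem of Kath and Olbrich and Lemma~\ref{L1}, Propositions~\ref{P1}--\ref{P10} prove our main result.

\begin{theo}\label{T1}
Every indecomposable nilpotent metric Lie algebra of dimension 11 or 12 is isomorphic to $\fd_{\alpha,\gamma}(\fl,\fa)$ for exactly one of the following entries. Conversely, each entry defines an indecomposable nilpotent metric Lie algebra.
\begin{enumerate}
\item In dimension 11:
\begin{enumerate}
\item the entries with $\dim\fa=3$ in Propositions~\ref{P2} and~\ref{P4};
\item the entries with $\dim\fa=1$ in Propositions~\ref{P3} and~\ref{P5}--\ref{P9}. These are 42 single algebras and two one-parameter families.
\end{enumerate}
\item In dimension 12:
\begin{enumerate}
\item the entries with $\dim\fa=4$ in Propositions~\ref{P2} and~\ref{P4};
\item the entries with $\dim\fa=2$ in Propositions~\ref{P3} and~\ref{P5}--\ref{P9};
\item the entries of Proposition~\ref{P10}.
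\end{enumerate}
\end{enumerate}
In particular, 11 is the least dimension in which there are infinitely many isomorphism classes of nilpotent metric Lie algebras.
\end{theo}

\section{Exact invariant forms}\label{S5}

We call an invariant symmetric bilinear form $\Phi$ on a Lie algebra \emph{exact} if the closed 3-form $\Phi([\cdot,\cdot],\cdot)$ is exact. The reduced Koszul map vanishes if and only if all invariant symmetric forms are exact \cite{C}. The next lemma is an elementary version of the relation between exactness and derivations used in \cite{C} and \cite{CBR1}.

\begin{lm}\label{L3}
Let $(\fg,\Phi)$ be a metric Lie algebra.
\begin{enumerate}
\item An invariant symmetric form $\Phi(\phi\,\cdot,\cdot)$ is exact if and only if $\phi=D+D^*$ for a derivation $D$ of $\fg$.
\item If $\Phi$ is exact, the algebras $(\fg,\lambda\Phi)$ with $\lambda>0$ are all isomorphic. Otherwise they are pairwise non-isomorphic.
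\end{enumerate}
\end{lm}
\begin{proof}
Write $D=K+\frac12\phi$ with $K$ skew, and put $\omega=\Phi(K\cdot,\cdot)$. Invariance gives
$$\Phi(D[u,v]-[Du,v]-[u,Dv],\,w)=-d\omega(u,v,w)-\tfrac12\Phi(\phi[u,v],w),$$
which proves 1. The automorphisms of $\fg$ that multiply $\Phi$ by a scalar form a real algebraic group, which has finitely many components. So the positive scalars that occur form either the trivial group or all of $\RR_{>0}$. The latter happens exactly if $D+D^*=\mathrm{id}$ for some derivation $D$.
\end{proof}

\begin{theo}\label{T2}
The inner product of a nilpotent metric Lie algebra of dimension at most 11 is exact. In dimension 12 it fails to be exact precisely for the entries with $\nu\ne0$ in Propositions~\ref{P7}, \ref{P8} and~\ref{P9}.
\end{theo}
\begin{proof}
Up to dimension 10 there are only finitely many isomorphism classes \cite{K}, so Lemma~\ref{L3} gives exactness. Orthogonal sums of exact forms are exact. It remains to consider the entries of Theorem~\ref{T1}.

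Multiplying the inner product by $s^t$, where $s>0$, replaces $(\alpha,\gamma)$ by $(s^{t/2}\alpha,s^t\gamma)$. We combine this with the automorphism $e^i\mapsto s^{-n_i}e^i$. For the families that depend on a continuous parameter we choose
$$\begin{array}{l|l|r}
\fl&(n_i)&t\\\hline
\RR^4&(1,1,1,1)&4\\
\fh\oplus\RR&(1,1,2,2)&6\\
\fh\oplus\RR^2,\ \fg_{5,2}&(1,1,2,2,3)&6\\
\fg_{4,1}\oplus\RR,\ \alpha=(e^{14},e^{15})&(1,3,4,5,5)&12\\
\fg_{4,1}\oplus\RR,\ \text{other families}&(1,2,3,4,3)&10\\
L_{5,6}&(1,2,3,4,5)&12\\
L_{5,7}&(1,3,4,5,6)&14\\
L_{5,9}&(1,1,2,3,3)&8
\end{array}$$
In each family, every monomial without the factor $\nu$ has degree $t/2$ in $\alpha$ and degree $t$ in $\gamma$. The monomials with the factor $\nu$ have smaller degree, by one or by two. So rescaling preserves the family, fixes all parameters other than $\nu$, and multiplies $\nu$ by $s$ or $s^2$. By Theorem~\ref{T1} and Lemma~\ref{L3}, the non-exact members of these families are those with $\nu\ne0$. The remaining entries form a finite set that is stable under rescaling, so they are exact.
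\end{proof}

In \cite{CBR1}, a metric Lie algebra is called solitary if every $\phi$ as in Lemma~\ref{L3} has the form $D+D^*$ for a derivation $D$. A Lie algebra $\fg$ is called $T^*$-solitary if $\fg\ltimes\fg^*$ is solitary.

\begin{co}
Let $\fg\neq0$ be a real nilpotent Lie algebra.
\begin{enumerate}
\item If $\dim\fg\le11$, then the reduced Koszul map of $\fg$ vanishes and $\fg$ is $T^*$-solitary.
\item If $\dim\fg=12$, then the reduced Koszul map is non-zero if and only if $\fg$ underlies an entry with $\nu\ne0$.
\item If $\dim\fg\le11$ and $\fg$ has an invariant inner product, then $\fg$ is not characteristically nilpotent. If, in addition, $\fg$ is indecomposable, the inner product is unique up to automorphisms and sign.
\end{enumerate}
\end{co}
\begin{proof}
An invariant symmetric form on $\fg$ is pulled back from the quotient by its radical, which is a nilpotent metric Lie algebra. So Theorem~\ref{T2} gives both statements on the Koszul map.

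By \cite{C}, the reduced Koszul map of a real Lie algebra graded by the non-negative integers coincides with that of its component of degree zero. For $\dim\fg\le11$ it therefore vanishes on $\fg\ltimes\fg^*$, which is then solitary by Lemma~\ref{L3}.

In 3, Lemma~\ref{L3} gives a derivation with $D+D^*=\mathrm{id}$. It has non-zero trace, so it is not nilpotent. The lemma also shows that $\fg$ is solitary. By \cite[Section 2]{CBR1}, an indecomposable solitary real Lie algebra has only one invariant inner product up to automorphisms and sign.
\end{proof}

The bound 11 in 1 and 3 is optimal, by Theorem~\ref{T2} and the examples in \cite{C} and \cite{CBR1}.

\end{document}
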